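\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\res}{res}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\Zh}{\widehat Z}

\begin{document}

\title[The source operator on a simple real Jordan algebra]{The source operator on a simple real Jordan algebra, without Zeta functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem from which Ben Sa\"id, Clerc and Koufany obtain conformally covariant bi-differential operators on a simple real Jordan algebra. The proof is the same for all algebras. The Bernstein identities for the minors are replaced by a symmetry, and the local Zeta functional equations by a first order differential equation.
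\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Rankin--Cohen brackets} \cite{Cohen} are bi-differential operators which intertwine a tensor product of two representations of $\mathrm{SL}(2,\mathbb R)$ with a third representation. Ben Sa\"id, Clerc and Koufany \cite{BCK} found their analogues for every simple real Jordan algebra, after the cases of the sphere \cite{BC} and of real matrices \cite{C1} had been treated.

Let $V$ be such an algebra, with dimension $n$, rank $r$ and determinant $\Delta$. Put $\nu=n/r$ and $V^\times=\{\Delta\neq0\}$. A twofold covering $G$ of the proper conformal group of $V$ has a \emph{degenerate principal series} $\pi_{\lambda,\varepsilon}$, indexed by $\mathbb C\times\{\pm\}$, and \emph{Knapp--Stein operators} $I_{\lambda,\varepsilon}$ from $\pi_{\lambda,\varepsilon}$ to $\pi_{2\nu-\lambda,\varepsilon}$. Let $M$ be the multiplication by $\Delta(x-y)$. The brackets are obtained by iterating the \emph{source operator}
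\begin{equation}\label{source}
\big(I_{2\nu-\lambda-1,-\varepsilon}\otimes I_{2\nu-\mu-1,-\eta}\big)\circ M\circ\big(I_{\lambda,\varepsilon}\otimes I_{\mu,\eta}\big)
\end{equation}
and restricting to the diagonal. Each factor of \eqref{source} is an intertwining operator. What has to be proved is that the product is a differential operator, and this rests on two results of \cite{BCK}. To state them, write $a^{s,+}=|a|^s$ and $a^{s,-}=\operatorname{sign}(a)|a|^s$ for $a\in\mathbb R^*$.

\begin{maintheorem}[Main identity]\label{thm1}
There are differential operators $D_{s,t}$ on $V\times V$, whose coefficients are polynomials in $(x,y,s,t)$, such that on $V^\times\times V^\times$
\[
\Delta(\partial_x-\partial_y)\circ\big[\Delta(x)^{s,\varepsilon}\Delta(y)^{t,\eta}\big]
=\big[\Delta(x)^{s-1,-\varepsilon}\Delta(y)^{t-1,-\eta}\big]\circ D_{s,t}
\]
for all $s,t\in\mathbb C$ and all signs $\varepsilon,\eta$.
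\end{maintheorem}

This identity determines $D_{s,t}$. Define the differential operator $E_{s,t}$ by $\mathcal F\circ E_{s,t}=D_{s,t}\circ\mathcal F$, where $\mathcal F$ is the Fourier transform. Let $J_{s,\varepsilon}$ be the convolution with $\Delta^{s,\varepsilon}$, continued meromorphically in $s$. Finally let $b$ be the polynomial such that $\Delta(\partial)\Delta^s=b(s)\Delta^{s-1}$.

\begin{maintheorem}[Main theorem]\label{thm2}
For all signs $\varepsilon,\eta$, as meromorphic families of operators from $\mathcal S(V\times V)$ to $\mathcal S'(V\times V)$,
\[
M\circ\big(J_{s,\varepsilon}\otimes J_{t,\eta}\big)
=\kappa(s,t)\,\big(J_{s+1,-\varepsilon}\otimes J_{t+1,-\eta}\big)\circ E_{-s-\nu,\,-t-\nu},
\]
where
\[
\kappa(s,t)=\frac{(2\pi i)^r}{b(s+1)\,b(t+1)} .
\]
\end{maintheorem}

In \cite{BCK}, Theorem~\ref{thm1} is proved on a symmetric cone and then transported to the four types of real algebras. The proof decomposes the space of derivatives of $\Delta$ under the structure group and uses the Bernstein identities for all the minors \cite[Proposition XI.5.1]{FK}. Theorem~\ref{thm2} is deduced from explicit formulas for $\mathcal F(\Delta^{s,\varepsilon})$. These come from the \emph{local Zeta functional equations} of \cite{BSZ,GS,SF} and depend on the classification; the euclidean algebras alone require eight cases. The later accounts \cite{C2,BCK2} follow the same route. For euclidean $V$, Clerc \cite{C3} has a shorter proof of the covariance of the holomorphic brackets, by means of the Laplace transform and Bergman spaces, but it takes the polynomiality of their symbols from \cite{BCK,C2}. We know of no other proof of the two theorems for general $V$.

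The proof given here uses only the textbook identities \eqref{J1}--\eqref{J4} and the formal properties of $\mathcal F$. It has three steps.
\begin{itemize}
\item[$-$] The function $\Delta(x)^{1-s}\Delta(\partial_x+y)\Delta(x)^s$ is symmetric in $x$ and $y$. Being a polynomial in $y$, it is a polynomial in $x$. This yields $D_{s,t}$ and $b$.
\item[$-$] The main identity is then a formal consequence of the equation $\Delta\,dT=\sigma\,T\,d\Delta$ satisfied by $T=\Delta^\sigma$. So it has a version for any distribution which solves this equation.
\item[$-$] The distribution $\mathcal F(\Delta^{s,\varepsilon})$ solves the equation on all of $V$, with $\sigma=-s-\nu$. It is therefore unnecessary to compute it.
\end{itemize}
In particular no case distinction is made, and one formula for $\kappa$ covers all algebras.

These ideas have classical models. The first step is a form of the device of Gelfand and Selberg, in which two points are exchanged by a symmetry (see \cite{Selberg}). Functions like the one used there occur in Shimura's theory of confluent hypergeometric functions \cite{Shimura}. The third step is an infinitesimal form of the homogeneity argument behind Sato's functional equation \cite{SS}, and is close in spirit to Gyoja's study of the Fourier transform of the $\mathcal D$-module generated by a complex power \cite{Gyoja}. No result of these four papers is used.

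The first two steps are carried out in Sections~\ref{sec1} and~\ref{sec2}. Section~\ref{sec3} contains the third and completes the proof of Theorem~\ref{thm2}. In Sections~\ref{sec4} and~\ref{sec5} we deduce the covariance of the source operator and of the brackets. There we follow the scheme of \cite{BCK}, and check that it needs no functional equation either. Section~\ref{sec6} works out the rank two case, and an appendix gives references for the Jordan identities.

\tableofcontents

\section{The Bernstein identity for the translates of $\Delta$}\label{sec1}

\subsection{Background on simple real Jordan algebras}
Let $\one$ be the unit of $V$, $L(x)$ the multiplication by $x$, and $P(x)=2L(x)^2-L(x^2)$. The determinant $\Delta$ is homogeneous of degree $r$, with $\Delta(\one)=1$, and $V^\times$ is the set of invertible elements. The form $(x,y)=\tr(xy)$ is non-degenerate. We use it to define adjoints $A^*$, gradients $\nabla f$, and the operators $p(\partial)$, which satisfy $p(\partial_x)e^{(x,y)}=p(y)e^{(x,y)}$. The derivative in the direction $u\in V$ is written $\partial_u$. We need the following identities (see the appendix), where $x\in V^\times$ whenever $x^{-1}$ occurs:
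\begin{gather}
L(x)^*=L(x),\qquad [L(x),L(x^{-1})]=0,\label{J1}\\
\Delta(P(w)x)=\Delta(w)^2\Delta(x),\label{J2}\\
\nabla\Delta(x)=\Delta(x)\,x^{-1},\label{J3}\\
\Tr L(x)=\nu\tr(x).\label{J4}
\end{gather}

\subsection{A symmetry}
Let $\mathcal W$ be the linear span of the polynomials $x\mapsto\Delta(x+y)$, for $y\in V$.

\begin{proposition}\label{sym}
For each $p\in\mathcal W$ there is a polynomial $p^{[s]}(x)$ in $(s,x)$ such that, near $\one$,
\[
p(\partial)\Delta^s=p^{[s]}\,\Delta^{s-1}.
\]
For $p=\Delta$ it does not depend on $x$, and it is a monic polynomial $b(s)$ of degree $r$.
\end{proposition}

\begin{proof}
On $\{\Delta>0\}$ consider the operator $A_s=\Delta^{1-s}\circ\Delta(\partial)\circ\Delta^s$ and its symbol
\[
Q_s(x,y)=e^{-(x,y)}A_se^{(x,y)}=\Delta(x)^{1-s}\,\Delta(\partial_x+y)\,\Delta(x)^s .
\]
Let $g=P(w)$ with $w\in V^\times$. Then $g^*=g$ and $\Delta\circ g=c\Delta$, where $c=\Delta(w)^2>0$. Hence $\Delta(\partial)(f\circ g)=c\,(\Delta(\partial)f)\circ g$. The powers of $c$ coming from the three factors of $A_s$ cancel, so $A_s(f\circ g)=(A_sf)\circ g$. For $f=e^{(\cdot,y)}$ this reads $Q_s(x,gy)=Q_s(gx,y)$. Taking $y=x$, we get
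\[
Q_s\big(x,P(w)x\big)=Q_s\big(P(w)x,x\big).
\]
Since $P(w)\one=w^2$, the map $(x,w)\mapsto(x,P(w)x)$ is a local diffeomorphism at $(\one,\one)$. Therefore
\begin{equation}\label{Qsym}
Q_s(x,y)=Q_s(y,x)\qquad\text{for $x,y$ near $\one$ and all $s$.}
\end{equation}

By its definition, $Q_s(x,y)=\sum c_{k\alpha}(x)\,s^ky^\alpha$, with $k\le r$, $|\alpha|\le r$ and smooth coefficients $c_{k\alpha}$. By \eqref{Qsym}, the $x$-derivatives of order $r+1$ of this sum vanish near $(\one,\one)$. So each $c_{k\alpha}$ is a polynomial near $\one$. This proves the first assertion for $p=\Delta(\cdot+y)$, and by linearity for all $p\in\mathcal W$.

The polynomial $\Delta^{[s]}=Q_s(\cdot,0)$ is homogeneous of degree $0$ in $x$, hence independent of $x$. Its coefficient of $s^r$ is $\Delta(x)\,\Delta(\nabla\log\Delta(x))$, which equals $1$ at $x=\one$ by \eqref{J3}.
\end{proof}

\section{Construction of the family $D_{s,t}$}\label{sec2}

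Say that a distribution $T$ on an open set $U\subset V$ has \emph{exponent} $\sigma\in\mathbb C$ if
\[
\Delta\,\partial_uT=\sigma\,(\partial_u\Delta)\,T\qquad\text{for all }u\in V .
\]
For example, $\Delta^{\sigma,\pm}$ has exponent $\sigma$ on $V^\times$. The set $U$ is allowed to meet $\{\Delta=0\}$.

\begin{lemma}\label{transfer}
If $T$ has exponent $s-r$ and $p\in\mathcal W$, then
\[
p(\partial)\big(\Delta^rT\big)=p^{[s]}\,\Delta^{r-1}T .
\]
\end{lemma}

\begin{proof}
For a polynomial $q$ and an integer $k\geq1$,
\[
\partial_u\big(q\,\Delta^kT\big)=\big(\Delta\,\partial_uq+(k+s-r)\,q\,\partial_u\Delta\big)\,\Delta^{k-1}T .
\]
As $\deg p\le r$, repeated use of this rule gives $p(\partial)(\Delta^rT)=RT$, where the polynomial $R$ depends on $p$ and $s$ but not on $U$ or $T$. To find $R$, take $T=\Delta^{s-r}$ near $\one$. Proposition~\ref{sym} shows that the polynomials $R$ and $p^{[s]}\Delta^{r-1}$ agree near $\one$, so they are equal.
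\end{proof}

The polynomial $\Delta(x-y+z)$ belongs to $\mathcal W$ as a function of $x$. It also does as a function of $y$, because $\Delta$ is homogeneous. So it is a finite sum
\begin{equation}\label{expand}
\Delta(x-y+z)=\sum_jp_j(x)\,q_j(y)\,m_j(z),
\end{equation}
with $p_j,q_j\in\mathcal W$ and polynomials $m_j$. Define
\begin{equation}\label{defD}
D_{s,t}=\sum_jp_j^{[s]}(x)\,q_j^{[t]}(y)\,m_j(\partial_x-\partial_y).
\end{equation}
Its coefficients are polynomials in $(x,y,s,t)$.

\begin{theorem}\label{distr}
Let $S$ and $T$ be distributions on $U$ with exponents $s-r$ and $t-r$. For every $f\in C^\infty(U\times U)$,
\[
\Delta(\partial_x-\partial_y)\big[(\Delta^rS\otimes\Delta^rT)\,f\big]=(\Delta^{r-1}S\otimes\Delta^{r-1}T)\,D_{s,t}f .
\]
\end{theorem}

\begin{proof}
By Leibniz's rule and \eqref{expand}, the left hand side is
\[
\sum_j\big[p_j(\partial)(\Delta^rS)\otimes q_j(\partial)(\Delta^rT)\big]\;m_j(\partial_x-\partial_y)f .
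\]
Now apply Lemma~\ref{transfer}.
\end{proof}

Theorem~\ref{thm1} is the case $U=V^\times$, $S=\Delta^{-r}\Delta^{s,\varepsilon}$, $T=\Delta^{-r}\Delta^{t,\eta}$.

\section{The family $E_{s,t}$ and the main theorem}\label{sec3}

\subsection{The Zeta distributions}
Let $\mathcal Ff(x)=\widehat f(x)=\int_Ve^{2\pi i(x,y)}f(y)\,dy$, and similarly on $V\times V$. For $\Re s>r$, let $Z_{s,\varepsilon}$ be the function $\Delta^{s,\varepsilon}$ extended by $0$ to $V$. It is of class $C^r$ and has polynomial growth. Lemma~\ref{transfer} with $p=\Delta$ gives
\begin{equation}\label{bernstein}
\Delta(\partial)Z_{s+1,-\varepsilon}=b(s+1)\,Z_{s,\varepsilon}
\end{equation}
on $V^\times$, hence on $V$ by continuity. As usual, dividing by $b(s+1)$ and iterating continues $Z_{s,\varepsilon}$ to a meromorphic family of tempered distributions, and $J_{s,\varepsilon}f=Z_{s,\varepsilon}*f$. The Fourier transform of \eqref{bernstein} is
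\begin{equation}\label{shift}
\Delta\,\Zh_{s+1,-\varepsilon}=(-2\pi i)^{-r}\,b(s+1)\,\Zh_{s,\varepsilon}.
\end{equation}

\begin{lemma}\label{exponent}
For $\Re s>r$, the distribution $\Zh_{s,\varepsilon}$ has exponent $-s-\nu$ on $V$.
\end{lemma}

\begin{proof}
Let $u\bx v=L(uv)+[L(u),L(v)]$, and note that $(u\bx v)x$ is symmetric in $u$ and $x$. By \eqref{J1} and \eqref{J4},
\begin{equation}\label{box}
(u\bx v)^*=v\bx u,\qquad \Tr(u\bx v)=\nu\,(u,v),\qquad (u\bx x^{-1})x=u .
\end{equation}
Let $X_{u,v}$ be the derivative along the linear vector field $x\mapsto(u\bx v)x$. We have
\[
\big((u\bx v)x,x^{-1}\big)=\big((x\bx v)u,x^{-1}\big)=\big(u,(v\bx x)x^{-1}\big)=(u,v).
\]
By \eqref{J3} this means $X_{u,v}\Delta=(u,v)\Delta$, whence $X_{u,v}Z_{s,\varepsilon}=s\,(u,v)Z_{s,\varepsilon}$. The first two relations in \eqref{box} give $\mathcal F\circ X_{v,u}=-\big(X_{u,v}+\nu\,(u,v)\big)\circ\mathcal F$. Therefore
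\begin{equation}\label{homog}
X_{u,v}\Zh_{s,\varepsilon}=-(s+\nu)\,(u,v)\,\Zh_{s,\varepsilon}.
\end{equation}
Both sides are linear in $v$, so we may substitute $\nabla\Delta(x)$ for $v$. Precisely, write $\nabla\Delta=\sum_jh_je_j$ in a basis $(e_j)$ of $V$, multiply \eqref{homog} for $v=e_j$ by the polynomial $h_j$, and sum over $j$. By \eqref{J3} and \eqref{box}, $(u\bx\nabla\Delta(x))x=\Delta(x)u$ on $V^\times$, hence on $V$. So the result is
\[
\Delta\,\partial_u\Zh_{s,\varepsilon}=-(s+\nu)\,(\partial_u\Delta)\,\Zh_{s,\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
By meromorphic continuation we may assume that $\Re s$ and $\Re t$ are large. Using \eqref{shift} $r$ times, we find a constant multiple $S$ of $\Zh_{s+r,(-1)^r\varepsilon}$ such that
\[
\Delta^{r-1}S=\Zh_{s+1,-\varepsilon},\qquad \Delta^rS=(-2\pi i)^{-r}\,b(s+1)\,\Zh_{s,\varepsilon}.
\]
By Lemma~\ref{exponent}, $S$ has exponent $(-s-\nu)-r$ on $V$. Choose $T$ in the same way for $(t,\eta)$. For $f\in\mathcal S(V\times V)$, Theorem~\ref{distr} applied to $\widehat f$ gives
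\begin{multline*}
\frac{b(s+1)\,b(t+1)}{(2\pi i)^{2r}}\;\Delta(\partial_x-\partial_y)\Big[\big(\Zh_{s,\varepsilon}\otimes\Zh_{t,\eta}\big)\widehat f\,\Big]\\
=\big(\Zh_{s+1,-\varepsilon}\otimes\Zh_{t+1,-\eta}\big)\,\mathcal F\big(E_{-s-\nu,-t-\nu}f\big).
\end{multline*}
Now $\Delta(\partial_x-\partial_y)\circ\mathcal F=(2\pi i)^r\,\mathcal F\circ M$, and $\mathcal F$ turns convolution into multiplication. So this equality is the Fourier transform of the one in Theorem~\ref{thm2}. \qed

\begin{remark}
The roots of $b$ were not needed, but they are known. The polynomial $b$ depends only on the complexification of $V$. If the latter is simple, then $b(s)=\prod_{j=0}^{r-1}(s+jd/2)$, where $n=r+r(r-1)d/2$ \cite[Proposition VII.1.4]{FK}. If $V$ has a complex structure, then $b$ is the square of the polynomial attached to a euclidean real form of $V$.
\end{remark}

\section{The covariance property of the operators $F_{\lambda,\mu}$}\label{sec4}

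\subsection{The degenerate principal series and the Knapp--Stein operators}
For the conformal group and its action see \cite{Bertram}. An element of $G$ is a birational map $g$ of $V$ together with a rational function $a(g,\cdot)$, and the product is governed by the cocycle rule $a(g_1g_2,x)=a(g_1,g_2x)\,a(g_2,x)$. The group is generated by
\begin{itemize}
\item[$-$] the translations, with $a=1$;
\item[$-$] the elements $\ell$ of the structure group for which $\Delta\circ\ell=\chi(\ell)\Delta$ with $\chi(\ell)>0$, with $a=\pm\chi(\ell)^{-1/2}$;
\item[$-$] the inversion $\imath(x)=-x^{-1}$, with $a=\Delta$.
\end{itemize}
Each $g$ is a diffeomorphism from its dense open domain $V_g$ onto $V_{g^{-1}}$. For $x,y\in V_g$,
\begin{equation}\label{cocycle}
\Delta(gx-gy)=\frac{\Delta(x-y)}{a(g,x)\,a(g,y)},\qquad |\Det Dg(x)|=|a(g,x)|^{-2\nu}.
\end{equation}
Indeed, these relations are stable under products, and for the generators they follow from the classical formulas
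\begin{equation}\label{J5}
\begin{gathered}
\Delta(y^{-1}-x^{-1})=\Delta(x)^{-1}\Delta(x-y)\Delta(y)^{-1},\qquad D\imath(x)=P(x)^{-1},\\
\Det P(x)=\Delta(x)^{2\nu},\qquad P(\ell\one)=\ell\ell^* .
\end{gathered}
\end{equation}
Put
\[
\pi_{\lambda,\varepsilon}(g)f(x)=a(g^{-1},x)^{-\lambda,\varepsilon}f(g^{-1}x),\qquad I_{\lambda,\varepsilon}=J_{\lambda-2\nu,\varepsilon}.
\]
The first relation in \eqref{cocycle} gives
\begin{equation}\label{Mcov}
M\circ(\pi_{\lambda,\varepsilon}\otimes\pi_{\mu,\eta})(g)=(\pi_{\lambda-1,-\varepsilon}\otimes\pi_{\mu-1,-\eta})(g)\circ M .
\end{equation}
For $\Re\lambda$ large and $f\in C_c^\infty(V_g)$, the change of variable $y\mapsto gy$ and \eqref{cocycle} give
\begin{equation}\label{Icov}
I_{\lambda,\varepsilon}\,\pi_{\lambda,\varepsilon}(g)f=\pi_{2\nu-\lambda,\varepsilon}(g)\,I_{\lambda,\varepsilon}f\qquad\text{on }V_{g^{-1}} .
\end{equation}

\begin{lemma}\label{inj}
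Suppose that $\Re s,\Re t>r$ and that $b$ has no zero in $s+\mathbb Z$ or in $t+\mathbb Z$. Then $J_{s,\varepsilon}\otimes J_{t,\eta}$ is injective on $C_c^\infty(V\times V)$.
\end{lemma}

\begin{proof}
The tempered distribution $\Zh_{s,\varepsilon}$ has finite order $k$. If it were supported in $\{\Delta=0\}$, it would be annihilated by $\Delta^{k+1}$ \cite[Theorem 2.3.3]{Hor}, so that $\Delta(\partial)^{k+1}Z_{s,\varepsilon}=0$. This is false, since on $V^\times$
\[
\Delta(\partial)^{k+1}Z_{s,\varepsilon}=b(s)\cdots b(s-k)\,\Delta^{-k-1}\Delta^{s,\varepsilon}.
\]
By Lemma~\ref{exponent}, $|\Delta|^{s+\nu}\Zh_{s,\varepsilon}$ is locally constant on $V^\times$. Hence $\Zh_{s,\varepsilon}$ is a smooth function without zeros on some non-empty open set, and the same holds for $\Zh_{t,\eta}$. If $h\in C_c^\infty(V\times V)$ is in the kernel, the real analytic function $\widehat h$ therefore vanishes on a non-empty open set, and $h=0$.
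\end{proof}

\subsection{The local covariance property}
Fix $(\lambda,\varepsilon)$ and $(\mu,\eta)$, put $F_{\lambda,\mu}=E_{\nu-\lambda,\nu-\mu}$, and abbreviate
\begin{align*}
\Pi&=\pi_{\lambda,\varepsilon}\otimes\pi_{\mu,\eta},& \Pi'&=\pi_{\lambda+1,-\varepsilon}\otimes\pi_{\mu+1,-\eta},\\
I&=I_{\lambda,\varepsilon}\otimes I_{\mu,\eta},& I'&=I_{\lambda+1,-\varepsilon}\otimes I_{\mu+1,-\eta}.
\end{align*}
With $\kappa=\kappa(\lambda-2\nu,\mu-2\nu)$, Theorem~\ref{thm2} reads
\begin{equation}\label{MI}
M\circ I=\kappa\,I'\circ F_{\lambda,\mu}.
\end{equation}

\begin{theorem}\label{local}
For all values of the parameters, all $g\in G$ and all $f\in C^\infty(V_g\times V_g)$,
\[
F_{\lambda,\mu}\,\Pi(g)f=\Pi'(g)\,F_{\lambda,\mu}f .
\]
\end{theorem}

\begin{proof}
The statement is local, so we may assume that $f$ has compact support. The difference $h$ of the two sides then belongs to $C_c^\infty(V\times V)$, and its values are entire functions of $(\lambda,\mu)$. It is thus enough to treat generic $\lambda,\mu$ with large real parts. By \eqref{Mcov} and \eqref{Icov}, $M\circ I$ intertwines $\Pi$ with
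\[
\Pi''=\pi_{2\nu-\lambda-1,-\varepsilon}\otimes\pi_{2\nu-\mu-1,-\eta},
\]
and $I'$ intertwines $\Pi'$ with the same $\Pi''$. So \eqref{MI} gives
\[
\kappa\,I'h=MI\,\Pi(g)f-\Pi''(g)\,MIf=0
\]
on $V_{g^{-1}}\times V_{g^{-1}}$, and everywhere by continuity. By Lemma~\ref{inj}, $h=0$.
\end{proof}

\subsection{The global covariance property}
We use the standard description of the compact picture (see \cite{Bertram}, \cite[Chapter VII]{Knapp}, \cite{VW}). The space $V$ is open and dense in a compact homogeneous space $\mathcal X$ of $G$, and $\pi_{\lambda,\varepsilon}$ is the expression over $V$ of the action on smooth sections of a line bundle $\mathcal E_{\lambda,\varepsilon}$. The integral $I_{\lambda,\varepsilon}$ converges on these sections for $\Re\lambda$ large and extends to a meromorphic family of intertwining operators. The product $I_{2\nu-\lambda,\varepsilon}\circ I_{\lambda,\varepsilon}$ is a scalar, which is a non-zero meromorphic function of $\lambda$.

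\begin{theorem}\label{global}
For all values of the parameters, $F_{\lambda,\mu}$ extends to a differential operator on $\mathcal X\times\mathcal X$ which intertwines $\Pi$ and $\Pi'$. The source operator \eqref{source} is the product of this extension by a non-zero meromorphic function of $(\lambda,\mu)$.
\end{theorem}

\begin{proof}
For $\xi\in\mathcal X$, the set $\{g\in G:\xi\in gV\}$ is open and dense. Two such sets meet, so the charts $gV\times gV$ cover $\mathcal X\times\mathcal X$. Transport $F_{\lambda,\mu}$ to each chart by $g$. By Theorem~\ref{local} the resulting operators agree on overlaps, and they define the required extension. By \eqref{Mcov}, $M$ extends in the same way.

For $\Re\lambda$ and $\Re\mu$ large, \eqref{MI} holds for sections with compact support in $V\times V$, since both sides are smooth sections which agree on this dense set. By covariance and a partition of unity it holds for all sections, and it continues meromorphically in $(\lambda,\mu)$. It remains to compose it on the left with $I_{2\nu-\lambda-1,-\varepsilon}\otimes I_{2\nu-\mu-1,-\eta}$.
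\end{proof}

The principal part of $D_{s,t}$ is $\Delta(x)\Delta(y)\Delta(\partial_x-\partial_y)$, so $F_{\lambda,\mu}$ is never zero. Hence, if the Knapp--Stein operators are normalized so as to be holomorphic, the factor in Theorem~\ref{global} has no pole, and \eqref{source} is a differential operator for every $(\lambda,\mu)$.

\section{Conformally covariant bi-differential operators}\label{sec5}

Write $(\res f)(x)=f(x,x)$, and for $N\geq1$ put
\[
B^{(N)}_{\lambda,\mu}=\res\circ F_{\lambda+N-1,\mu+N-1}\circ\dots\circ F_{\lambda,\mu}.
\]

\begin{theorem}
For all $(\lambda,\varepsilon)$ and $(\mu,\eta)$, the bi-differential operator $B^{(N)}_{\lambda,\mu}$ intertwines $\pi_{\lambda,\varepsilon}\otimes\pi_{\mu,\eta}$ and $\pi_{\lambda+\mu+2N,\varepsilon\eta}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{local}, each of the $N$ operators $F$ raises both parameters by $1$ and changes both signs. By the definition of the representations, $\res$ intertwines $\pi_{\lambda',\varepsilon'}\otimes\pi_{\mu',\eta'}$ and $\pi_{\lambda'+\mu',\varepsilon'\eta'}$.
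\end{proof}

\section{The case of rank two}\label{sec6}

Let $V=\mathbb R^{p,q}$, so that $r=2$, and put $\bar x=\tr(x)\one-x$. Then $\Delta(x+y)=\Delta(x)+(\bar x,y)+\Delta(y)$, and the symmetric polynomial of Section~\ref{sec1} is
\[
Q_s(x,y)=\Delta(x)\Delta(y)+s\,(x,y)+b(s),\qquad b(s)=s\Big(s+\frac n2-1\Big).
\]
With $\delta=\partial_x-\partial_y$, formula \eqref{defD} becomes
\begin{align*}
D_{s,t}={}&\Delta(x)\Delta(y)\Delta(\delta)+s\,\Delta(y)\,(x,\delta)-t\,\Delta(x)\,(y,\delta)\\
&+b(s)\Delta(y)-st\,(\bar x,y)+b(t)\Delta(x).
\end{align*}
This is the operator computed for $\mathbb R^{p,q}$ in \cite{BCK}, divided by $4$. For this algebra the duality and the Fourier transform are normalized differently there, which changes $D_{s,t}$, $E_{s,t}$ and $\kappa$ only by constant factors.

\appendix
\section{The Jordan identities}

For a simple euclidean Jordan algebra, \eqref{J1} is in \cite[Chapter II]{FK}, and \eqref{J2}--\eqref{J4} are in \cite[Proposition III.4.2]{FK}. The formulas \eqref{J5}, which are used only in Section~\ref{sec4}, are in \cite[Lemma X.4.4, Propositions II.3.3 and III.4.2, Section VIII.2]{FK}. The last of them comes from the relation $P(\ell x)=\ell P(x)\ell^*$, which characterizes the structure group of any semisimple Jordan algebra.

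The others are rational identities, and the trace and the determinant are compatible with extension of scalars. So they hold in a real algebra if and only if they hold in its complexification. Every simple complex Jordan algebra has a euclidean real form \cite[Theorem VIII.5.2]{FK}, and therefore satisfies them. If $V$ is a simple real algebra, its complexification is either simple or the sum of two simple ideals exchanged by the conjugation. In the second case the determinants of the ideals multiply, their traces add, and each has the same ratio $n/r$ as $V$. Thus the identities hold in $V$.

\end{document}
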